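\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FSA{\mathcal{A}}
\newcommand\td{\tilde}
\newcommand\ph{\varphi}
\newcommand{\qhyp}[5]{\,{}_{#1}\phi_{#2}\!\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\begin{document}

\title{Duality for the non-symmetric Askey-Wilson polynomials\\
from a two-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-symmetric Askey-Wilson polynomials $E_n[z]$ are the Laurent
polynomial eigenfunctions of a product $Y=T_1T_0$ of two operators
involving reflections. Their duality says that, on a suitable grid,
degree and argument may be interchanged if one passes to dual parameters.
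We give a short proof which starts from the formulas for $T_0$ and $T_1$
and needs no other result. With respect to a pair of Newton type bases
both $T_0$ and $T_1^{-1}$ are bidiagonal, so the eigenvalue equation is a
two-term recurrence. Its solution expresses $E_n$ as a sum in which every
term is self-dual.
\end{abstract}

\section{Introduction}
The duality of the Askey-Wilson (AW) polynomials \cite{AW} has a
transparent reason. Their $q$-difference operator is bidiagonal in the
basis $(az,az^{-1};q)_k$. The coefficients of an eigenfunction are
therefore products, and these products turn out to be the same basis
functions, taken in the spectral variable.

The non-symmetric AW polynomials $E_n$ ($n\in\ZZ$) of Sahi \cite{Sa} and
Noumi and Stokman \cite{NS} are eigenfunctions of the operator $Y=T_1T_0$,
which comes from the double affine Hecke algebra (DAHA) of type
$(\check C_1,C_1)$. They too satisfy a duality, formula \eqref{duality}
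below. This is \cite[Theorem 10.7(i)]{NS}, and it is the main duality
result of Koornwinder and Mazzocco \cite[\S5.4]{KM}.

We know of two earlier routes to it. The first, taken in \cite{Sa} and
\cite{NS} after Cherednik \cite{Ch}, identifies the algebra generated by
the operators with the abstractly presented DAHA and then uses an
anti-isomorphism of that algebra. One also has to show that the
eigenfunctions do not vanish at the normalization point. The second, taken
in \cite{KM}, starts from an expression for $E_n$ in terms of two symmetric
AW polynomials and checks the duality for each combination of signs of the
indices. That check is short. The work lies in showing that the expression
is an eigenfunction of $Y$. This is done in \cite[\S\S3,4]{K}, by means of
the eigenspaces of $Y+q^{-1}abcd\,Y^{-1}$ and of $q$-difference equations
for the symmetric polynomials. The later paper \cite{KM2} extends such an
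expression to the non-symmetric AW function.

Here we show that the argument for the symmetric case applies directly,
provided that $Yf=\lambda f$ is written as $T_0f=\lambda T_1^{-1}f$ and that
different bases are used in domain and range. All that is needed about
$T_0$ and $T_1$ is that each commutes with its invariants, together with
its values on two monomials. One two-term recurrence then gives the
existence, uniqueness, explicit form and duality of the normalized
eigenfunctions. The proof uses neither the DAHA nor the symmetric AW
polynomials, and it treats all signs of the indices at once. The idea of a
bidiagonal action is not new. The closest precedents are the treatment of
the Bannai-Ito polynomials by Tsujimoto, Vinet and Zhedanov \cite{TVZ} and
Huang's DAHA modules \cite{H}.

Section 2 contains the definitions and Section 3 the proof. Section 4,
which the proof does not need, identifies our sum with the expression used
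in \cite{KM}. Section 5 discusses related work.

\paragraph{Notation}
As in \cite{KM}, arguments of Laurent polynomials are put in square
brackets. We write $\FSA=\mathbb C[z,z^{-1}]$ and call $f\in\FSA$
\emph{symmetric} if $f[z]=f[z^{-1}]$. Further,
$(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$ and
$(x_1,\ldots,x_r;q)_k=\prod_i(x_i;q)_k$. The series ${}_r\phi_s$ are
those of \cite{GR}.

\section{Definition of the non-symmetric AW polynomials}
\subsection{Parameters and dual parameters}
Throughout, $q,a,b,c,d$ are nonzero complex numbers such that
\begin{equation}
(q,qab,ac,ad;q)_k\ne0\qquad(k=1,2,\ldots).
\label{assume}
\end{equation}
Choose \emph{dual parameters} $\td a,\td b,\td c,\td d$ with
\begin{equation}
\td a^2=q^{-1}abcd,\qquad \td a\td b=ab,\qquad \td a\td c=ac,\qquad
\td a\td d=ad.
\label{dualpar}
\end{equation}
Then $a^2=q^{-1}\td a\td b\td c\td d$. So the relation between the two
quadruples is symmetric, and both satisfy \eqref{assume}. A tilde on any
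other symbol means that the two quadruples are interchanged. The grid is
\begin{equation}
z_{a,q}(n):=\begin{cases}aq^n,&n\ge0,\\ a^{-1}q^{n},&n<0.\end{cases}
\label{grid}
\end{equation}

\subsection{The eigenvalue equation}
The operators $T_1$, $T_0$ and $Y:=T_1T_0$ on $\FSA$ are given by
(see \cite[\S5.3]{KM})
\begin{equation}
\begin{split}
(T_1f)[z]&:=-ab\,f[z]+\frac{(1-az)(1-bz)}{1-z^2}\,
\big(f[z^{-1}]-f[z]\big),\\
(T_0f)[z]&:=-q^{-1}cd\,f[z]-\frac{(c-z)(d-z)}{q-z^2}\,
\big(f[qz^{-1}]-f[z]\big).
\end{split}
\label{T}
\end{equation}
For $n\in\ZZ$ the \emph{non-symmetric AW polynomial}
$E_n[z]=E_n[z;a,b,c,d\,|\,q]$ is the element of $\FSA$ with
\begin{equation}
YE_n=\td a\,z_{\td a,q}(n)\,E_n,\qquad E_n[a^{-1}]=1.
\label{def}
\end{equation}
The eigenvalue is $q^{n-1}abcd$ for $n\ge0$ and $q^n$ for $n<0$.
Existence and uniqueness of $E_n$ will be part of Theorem \ref{main}.

By \eqref{T}, $T_1$ commutes with multiplication by symmetric Laurent
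polynomials, $T_0$ commutes with multiplication by Laurent polynomials
invariant under $z\to qz^{-1}$, and
\[
T_11=-ab,\quad T_1z=z^{-1}-a-b,\qquad
T_01=-q^{-1}cd,\quad T_0z^{-1}=q^{-1}(z-c-d).
\]
Both $\{1,z\}$ and $\{1,z^{-1}\}$ are bases of $\FSA$ over the symmetric
Laurent polynomials, so $T_1$ is invertible. Put $U:=-ab\,T_1^{-1}$ and
$V:=-q(cd)^{-1}T_0$. These operators commute with the same multiplications
as $T_1$ and $T_0$, respectively, and
\begin{equation}
U1=V1=1,\qquad Uz^{-1}=a+b-abz,\qquad Vz^{-1}=\frac{c+d-z}{cd}\,.
\label{UV}
\end{equation}
For a number $w\ne0$ it follows from \eqref{dualpar} that
\begin{equation}
Yf=\td a w^{-1}f\quad\Longleftrightarrow\quad Uf=\td a w\,Vf.
\label{pencil}
\end{equation}

\section{Duality for the non-symmetric AW polynomials}
\subsection{Bidiagonal form of the operators}
For $k\ge0$ put
\[
\ph_k[z]:=(az,qaz^{-1};q)_k,\qquad
\psi_k[z]:=(1-az)\,(qaz,qaz^{-1};q)_k .
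\]
These are built up from $\ph_0=1$ one factor at a time:
\begin{equation}
\psi_k=(1-aq^kz)\,\ph_k,\qquad \ph_{k+1}=(1-aq^{k+1}z^{-1})\,\psi_k.
\label{steps}
\end{equation}
The zeros of the factors are the points $z_{a,q}(m)^{-1}$ ($m\in\ZZ$),
and $\ph_k$, $\psi_k$ vanish at $z_{a,q}(m)^{-1}$ if $k>|m|$. Each of the
sequences
\[
\ph_0,\ z^{-1}\psi_0,\ \ph_1,\ z^{-1}\psi_1,\ \ldots
\qquad\text{and}\qquad
\ph_0,\ \psi_0,\ \ph_1,\ \psi_1,\ \ldots
\]
is a basis of $\FSA$. Indeed, they are triangular, with nonzero diagonal,
with respect to $1,z^{-1},z,z^{-2},\ldots$ and $1,z,z^{-1},z^2,\ldots$,
respectively. As maps from the first basis to the second, $U$ and $V$ are
bidiagonal:

\begin{lemma}\label{bidiag}
Put $\alpha_k:=(1-q^k)(1-abq^k)$, $\beta_k:=(1-acq^k)(1-adq^k)$ and
$\psi_{-1}:=0$. Then, for $k\ge0$,
\begin{align}
V\ph_k&=\ph_k,&
acdq^k\,V(z^{-1}\psi_k)&=\psi_k-\beta_k\,\ph_k,\label{V}\\
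U(z^{-1}\psi_k)&=b\,\psi_k,&
q^k\,U\ph_k&=\ph_k-\alpha_k\,\psi_{k-1}.\label{U}
\end{align}
\end{lemma}

\begin{proof}
In each case we take out an invariant factor and use \eqref{UV}.
Since $\ph_k$ is invariant under $z\to qz^{-1}$ and
$z^{-1}\psi_k=(z^{-1}-aq^k)\ph_k$, formulas \eqref{V} follow from $V1=1$ and
\[
acdq^k\,V(z^{-1}-aq^k)=aq^k(c+d-z)-a^2cdq^{2k}=(1-aq^kz)-\beta_k.
\]
Since $\psi_k/(1-az)$ is symmetric, the first formula in \eqref{U} follows
from $U(z^{-1}-a)=b(1-az)$. The second one is clear for $k=0$. For $k\ge1$
write
\[
\ph_k=(1-az^{-1})\psi_{k-1}+a(1-q^k)\,z^{-1}\psi_{k-1}.
\]
The first term on the right is symmetric, hence fixed by $U$, and the
second term has just been treated. So
\[
q^k\,U\ph_k=q^k\big(1-az^{-1}+ab(1-q^k)\big)\psi_{k-1}
=\big((1-aq^kz^{-1})-\alpha_k\big)\psi_{k-1}.\qedhere
\]
\end{proof}

\subsection{A self-dual sum and the duality}
Define
\begin{equation}
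K[z,w]:=\sum_{k\ge0}\frac{q^k}{(q,qab,ac,ad;q)_k}
\left(\ph_k[z]\,\td\ph_k[w]
-\frac{q\td a}{b}\,
\frac{\psi_k[z]\,\td\psi_k[w]}{zw\,(1-acq^k)(1-adq^k)}\right).
\label{K}
\end{equation}
We use this sum only if $z=z_{a,q}(m)^{-1}$ or $w=z_{\td a,q}(n)^{-1}$,
and then it terminates. By \eqref{dualpar}, the quantities $ab$, $ac$, $ad$
and $\td a/b=a/\td b$ do not change when the two quadruples of parameters
are interchanged. Hence, term by term,
\begin{equation}
K[z,w]=\td K[w,z].
\label{sym}
\end{equation}

\begin{theorem}\label{main}
For each $n\in\ZZ$ there is exactly one $E_n\in\FSA$ satisfying
\eqref{def}, namely
\begin{equation}
E_n[z]=K\big[z,z_{\td a,q}(n)^{-1}\big].
\label{EK}
\end{equation}
Consequently,
\begin{equation}
E_n\big[z_{a,q}(m)^{-1};a,b,c,d\,|\,q\big]=
E_m\big[z_{\td a,q}(n)^{-1};\td a,\td b,\td c,\td d\,|\,q\big]
\qquad(m,n\in\ZZ).
\label{duality}
\end{equation}
\end{theorem}

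\begin{proof}
Put $w:=z_{\td a,q}(n)^{-1}$. Write $f\in\FSA$ as a finite sum
$f=\sum_{k\ge0}(A_k\ph_k+B_kz^{-1}\psi_k)$. Then $f[a^{-1}]=A_0$. Apply
Lemma \ref{bidiag} and compare the coefficients of $\ph_k$ and of $\psi_k$
in $Uf=\td aw\,Vf$. We find that the eigenvalue equation \eqref{pencil}
holds if and only if, for all $k\ge0$,
\[
q^{-k}A_k=\td aw\Big(A_k-\frac{\beta_kB_k}{acdq^k}\Big),\qquad
bB_k-q^{-k-1}\alpha_{k+1}A_{k+1}=\td aw\,\frac{B_k}{acdq^k}\,.
\]
Since $acd=q\td a^2/b$, these equations read
\begin{equation}
\beta_kB_k=-\frac{q\td a}{bw}\,(1-\td aq^kw)\,A_k,\qquad
\alpha_{k+1}A_{k+1}=-\frac{bw}{\td a}\,(1-\td aq^{k+1}w^{-1})\,B_k.
\label{rec}
\end{equation}
The factors in parentheses are those of \eqref{steps}, with $\td a,w$ in
place of $a,z$. By \eqref{assume}, the recurrence \eqref{rec} therefore has
exactly one solution with $A_0=1$:
\[
A_k=\frac{q^k\,\td\ph_k[w]}{(q,qab,ac,ad;q)_k}\,,\qquad
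B_k=-\frac{q\td a}{bw}\,
\frac{q^k\,\td\psi_k[w]}{(q,qab,ac,ad;q)_k\,\beta_k}\,.
\]
These coefficients vanish for $k>|n|$, so they do define a Laurent
polynomial. This proves existence, uniqueness and \eqref{EK}. Now apply
\eqref{EK} to both quadruples of parameters. Then \eqref{duality} is
\eqref{sym} at $z=z_{a,q}(m)^{-1}$.
\end{proof}

\begin{remark}
Condition \eqref{assume} holds whenever the denominators in the formula of
\cite{KM} for the $E_n$, recalled in \eqref{KMform} below, are nonzero.
So Theorem \ref{main} covers all parameters allowed there. The condition
$abcd\ne q^{-j}$ of \cite[\S2.1]{KM} is not needed, nor is $ab\ne1$.
For fixed $m,n$, both sides of \eqref{duality} are rational functions of
$q,a,b,c,\td a$. Hence the identity also persists outside \eqref{assume},
wherever these two functions are defined.
\end{remark}

\section{Expression in terms of symmetric AW polynomials}
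In \cite[\S5.3]{KM} the non-symmetric AW polynomials are introduced by an
explicit formula, and their eigenvalue equation is quoted from \cite{K}.
To keep the present paper independent of that result, we check directly
that the formula agrees with \eqref{EK}. For $n=0$ both give $1$. For
$n=\pm N$ with $N\ge1$ the expression in \cite{KM} is
\begin{equation}
R_N[z;a,b,c,d\,|\,q]
-\frac{\sigma(n)\,az^{-1}(1-az)(1-bz)}{(1-ab)(1-qab)(1-ac)(1-ad)}\,
R_{N-1}[z;qa,qb,c,d\,|\,q],
\label{KMform}
\end{equation}
where
\begin{gather*}
R_N[z;a,b,c,d\,|\,q]:=\sum_{k=0}^N
\frac{(q^{-N},q^{N-1}abcd,az,az^{-1};q)_k}{(q,ab,ac,ad;q)_k}\,q^k,\\
\sigma(N):=q^{1-N}(1-q^N)(1-q^{N-1}cd),\qquad
\sigma(-N):=\frac{q^{1-N}}{ab}\,(1-q^Nab)(1-q^{N-1}abcd).
\end{gather*}
Put $w:=z_{\td a,q}(n)^{-1}$, $x:=a/z$, $y:=\td a/w$ and $p:=ab$. For either
sign of $n$ the numbers $\td aw,y$ equal $q^{-N},q^{N-1}abcd$ in some order,
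and $\sigma(n)=qp^{-1}(1-\td aw)(y-p)$. So \eqref{KMform} becomes
\begin{multline}
\qhyp43{az,x,\td aw,y}{p,ac,ad}{q,q}\\
-\frac{q\,(1-az)(x-p)\,(1-\td aw)(y-p)}{p(1-p)(1-qp)(1-ac)(1-ad)}
\qhyp43{qaz,qx,q\td aw,qy}{q^2p,qac,qad}{q,q}.
\label{uniform}
\end{multline}
Both \eqref{uniform} and \eqref{K} begin with the term $1$. For $k\ge1$ put
\[
r:=q^k,\qquad
G_k:=\frac{q^k\,\psi_{k-1}[z]\,\td\psi_{k-1}[w]}{(q,qab,ac,ad;q)_k}\,.
\]
In \eqref{uniform}, term $k$ of the first series and term $k-1$ of the second
series together contribute $G_k$ times
\[
\frac{(1-pr)(1-x)(1-y)}{1-p}-\frac{(1-r)(x-p)(y-p)}{p(1-p)}\,.
\]
In \eqref{K}, the terms with $\ph_k\td\ph_k$ and $\psi_{k-1}\td\psi_{k-1}$
together contribute $G_k$ times
\[
(1-rx)(1-ry)-p^{-1}(1-r)(1-pr)\,xy.
\]
Both expressions equal $1-r(x+y)+\big(r-p^{-1}(1-r)\big)xy$. Hence
\eqref{KMform} equals $K[z,w]=E_n[z]$. In particular we have also reproved
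that \eqref{KMform} is an eigenfunction of $Y$.

\begin{remark}
If one takes \eqref{KMform} as the definition of $E_n$ and does not ask for
the eigenvalue equation, then one can stop at \eqref{uniform}. That
expression is unchanged when $(z;a,b,c,d)$ and
$(w;\td a,\td b,\td c,\td d)$ are interchanged, which gives
\eqref{duality} without the three cases of \cite[\S5.4]{KM}. We claim no
novelty for this rewriting. A decomposition of the same kind, with a free
spectral variable, is obtained for the non-symmetric AW function in
\cite[\S7]{KM2}.
\end{remark}

\section{Related work and perspective}
We have not met the expansion \eqref{EK}, or this proof of the duality,
elsewhere. Its ingredients have the following precedents.
\begin{itemize}
\item
In \cite[\S3]{TVZ} the Bannai-Ito operator is shown to be bidiagonal in a
Newton basis, and its eigenfunctions are obtained from this as sums of two
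${}_4F_3$ series. These eigenfunctions are the non-symmetric Wilson
polynomials \cite{GVZ}, so \eqref{EK} may be viewed as a $q$-analogue.
Our operator $Y$, however, is not bidiagonal in the basis
$\ph_k,z^{-1}\psi_k$. This is the reason for passing to \eqref{pencil}
and to two bases. Linear pencils formed from DAHA generators also occur
in \cite{TVZ2}.
\item
The finite-dimensional DAHA modules of \cite[Propositions 2.3, 2.6]{H}
have bases built by factors which are alternately linear in $Y^{-1}$ and
in $Y$, see also \cite[\S3.2]{H2}. The generators act there with
coefficients of the same shape as $\alpha_k$ and $\beta_k$.
Lemma \ref{bidiag} is a counterpart of those formulas for Laurent
polynomials.
\item
Reading off a duality from an expansion in interpolation polynomials is
familiar from Okounkov's binomial formula \cite{O} for the symmetric
Koornwinder polynomials. Non-symmetric interpolation Laurent polynomials
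were introduced in \cite{DKS}, where a non-symmetric binomial formula is
named as a goal. Formula \eqref{EK} is an expansion of this type in one
variable.
\end{itemize}
The DAHA argument of \cite{Sa} has the advantage that it works in every
rank. The present proof, like the theorem in \cite{KM}, concerns rank one,
and we do not know whether Lemma \ref{bidiag} has a useful analogue in
several variables.

\end{document}
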